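\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\ret}{\operatorname{Ret}}

\begin{document}

\title{Irretractable square-free solutions of the Yang-Baxter equation
from two twists of the flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Bachiller, Ced\'o, Jespers
and Okni\'nski on their family $X(A,B,I)$ of set-theoretic solutions
of the Yang-Baxter equation, which contains many irretractable
square-free solutions. Each member of the family is obtained from the
flip by two successive twists by automorphisms. The braid relation is
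therefore inherited from the flip, and no case analysis on triples is
needed. Their theorem on structure groups that are not
poly-(infinite cyclic) is also reproved, directly from the defining
relations and without braces or Bieberbach groups.
\end{abstract}

\section{Introduction}

Drinfeld \cite{Dr} proposed to look for solutions of the Yang-Baxter
equation among maps of sets. In braid form, these are maps
$r\colon X^2\longrightarrow X^2$ such that
\begin{equation}\label{braid}
r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23},
\end{equation}
where $r_{12}=r\times\id_X$ and $r_{23}=\id_X\times r$. For
non-degenerate involutive solutions, two basic tools are the structure
group and the retraction of Etingof, Schedler and Soloviev \cite{ESS}.
Gateva-Ivanova \cite{GI} conjectured that repeated retraction reduces
every finite square-free solution to a point. Vendramin \cite{Ven}
found a counterexample with eight elements.

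Bachiller, Ced\'o, Jespers and Okni\'nski placed this example in a
family $X(A,B,I)$ built from two abelian groups and an index set.
Their main theorem \cite[Theorem~3.3]{BCJO} says that all members of
the family are solutions and are strong twisted unions of solutions of
multipermutation level at most two. It also gives conditions for
square-freeness and irretractability, and describes the orbits. The
core of their proof is the verification of (\ref{braid}). This is
reduced, by a criterion from \cite{CJO}, to an identity between
permutations, and each side of the identity is evaluated in five cases,
according to which of three indices coincide. Castelli, Catino and
Pinto \cite[Theorem~2]{CCP} later included the family in a wider class
of dynamical extensions of cycle sets, in the sense of \cite{Ven}; see
also \cite[Section~2]{CCP2}.

A second result, \cite[Theorem~4.4]{BCJO}, says that many finite
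members of the family have a structure group that is not
poly-(infinite cyclic). Bachiller, Ced\'o and Vendramin \cite{BCV}
extended this to all finite solutions that are not multipermutation
solutions. Both proofs use the brace structure of the structure group,
the theorem that it is a Bieberbach group \cite{GIVdB}, and a theorem
of Farkas \cite{F} on such groups.

In this paper we reprove both theorems of \cite{BCJO} in full, using
none of the results above. The starting point is that the map $r$ is,
by its definition, a conjugate of the flip, and that the conjugating
map is a product of two factors. One factor changes only an
$A$-coordinate and the other only a $B$-coordinate. A single short
lemma, applied to each factor in turn, shows that (\ref{braid}) is
preserved. The lemma belongs to the known theory of twists
(Remark~\ref{credit}); what we add is the factorization. One further
observation gives non-degeneracy, the bound on the level and the
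strong twisted union property together. Finally, in the structure
group we exhibit two families of elements that shift each other under
conjugation. This forces the subgroup they generate to have no nonzero
homomorphism to $\Z$.

\section{Preliminary results}

We first fix the terminology. Let $X$ be a non-empty set, and write a
map $r\colon X^2\longrightarrow X^2$ as
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. It is involutive if $r^2=\id$,
non-degenerate if all $\sigma_x$ and $\gamma_x$ are bijective, and
square-free if it fixes every pair $(x,x)$.

\bigskip
\noindent{\bf Convention.} The word \emph{solution} is reserved for a
pair $(X,r)$ in which $r$ is involutive, is non-degenerate and
satisfies (\ref{braid}).
\bigskip

The flip $\tau(x,y)=(y,x)$ gives the trivial solution. A solution has
a permutation group
$\mathcal{G}(X,r)=\langle\sigma_x\mid x\in X\rangle\subseteq\sym(X)$
and a structure group
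$$G(X,r)=\langle X\mid xy=\sigma_x(y)\gamma_y(x)
\mbox{ for } x,y\in X\rangle.$$
Put $x\sim y$ when $\sigma_x=\sigma_y$. The retraction $\ret(X,r)$ is
the solution induced on $X/{\sim}$. We call $(X,r)$ irretractable if
$\sim$ is equality. It has multipermutation level at most two if
$\ret^2(X,r)$ has one element, that is, if $\ret(X,r)$ is trivial.

Suppose that $X$ is partitioned into at least two
$\mathcal{G}(X,r)$-invariant subsets $X_i$, and let $r_i$ be the
restriction of $r$ to $X_i^2$. Following \cite{GIC}, we call $(X,r)$ a
strong twisted union of the solutions $(X_i,r_i)$ if
\begin{equation}\label{strong}
\sigma_{\gamma_x(y)}|_{X_i}=\sigma_y|_{X_i}
\quad\mbox{and}\quad
\gamma_{\sigma_x(y)}|_{X_i}=\gamma_y|_{X_i}
\end{equation}
for all $i$, all $x\in X_i$ and all $y\in X\setminus X_i$.

A family $\theta=(\theta_x)_{x\in X}$ of permutations of $X$ defines a
bijection $F_\theta$ of $X^2$, by which we may conjugate any map
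$s\colon X^2\longrightarrow X^2$:
$$F_\theta(x,y)=(x,\theta_x(y)),\qquad
s^\theta=F_\theta^{-1}\,s\,F_\theta .$$
We call $s^\theta$ the twist of $s$ by $\theta$. For the flip this
reads
\begin{equation}\label{flip}
\tau^\theta(x,y)=(\theta_x(y),\theta^{-1}_{\theta_x(y)}(x)).
\end{equation}

\begin{lemma}\label{twist}
Let $s\colon X^2\longrightarrow X^2$ satisfy {\rm(\ref{braid})}.
Suppose that, for all $x,y\in X$,
\begin{itemize}
\item[(a)] $\theta_{\theta_x(y)}=\theta_y$,
\item[(b)] $\theta_x\times\theta_x$ commutes with $s$,
\item[(c)] $\theta_x\theta_y=\theta_{x'}\theta_{y'}$, where
$(x',y')=s(x,y)$.
\end{itemize}
Then $s^\theta$ satisfies {\rm(\ref{braid})}.
\end{lemma}

\begin{proof}
Write $F=F_\theta$, and consider the bijections
$$P(x,y,z)=(x,y,\theta_x\theta_y(z)),\qquad
Q(x,y,z)=(x,\theta_x(y),\theta_x(z)).$$
By (a), $PF_{12}$ and $QF_{23}$ are the same map
$J(x,y,z)=(x,\theta_x(y),\theta_x\theta_y(z))$. By (c), $P$ commutes
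with $s_{12}$, so $J^{-1}s_{12}J=(s^\theta)_{12}$. By (b), $Q$
commutes with $s_{23}$, so $J^{-1}s_{23}J=(s^\theta)_{23}$. Now
conjugate the braid relation for $s$ by $J$.
\end{proof}

\begin{remark}\label{credit}
Lemma~\ref{twist} is a set-theoretic instance of Drinfeld twisting, in
the form given by Kulish and Mudrov \cite[Theorem~1 and
Section~4]{KM}, who also note that twists can be composed. See
\cite{Do,Gh} for twists of set-theoretic solutions. A map of the same
type as $J$ is used in \cite{ESS} to compare a given solution with the
flip.
\end{remark}

\section{The main construction}

We take the data of \cite{BCJO}: nonzero abelian groups $A$ and $B$, a
set $I$ with $|I|>1$, a map $\varphi_1\colon A\longrightarrow B$ with
$\varphi_1(-a)=\varphi_1(a)$ for all $a\in A$, and a homomorphism
$\varphi_2\colon B\longrightarrow A$. Nothing is assumed to be finite.
Put $X=X(A,B,I)=A\times B\times I$ and $X_i=A\times B\times\{i\}$.
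Throughout this section,
$$x=(a,b,i)\quad\mbox{and}\quad y=(c,d,j).$$
Define permutations $\sigma_x$ of $X$ and a map
$r\colon X^2\longrightarrow X^2$ by
$$\sigma_x(y)=\begin{cases}
(c,\,d+\varphi_1(a-c),\,j)&\mbox{if } i=j,\\
(c+\varphi_2(b),\,d,\,j)&\mbox{if } i\neq j,
\end{cases}$$
$$r(x,y)=(\sigma_x(y),\gamma_y(x)),\quad\mbox{where }
\gamma_y(x)=\sigma^{-1}_{\sigma_x(y)}(x).$$

We separate the two lines in the definition of $\sigma_x$. With
$\delta_{ij}$ the Kronecker delta, let
$$\alpha_x(y)=(c+(1-\delta_{ij})\varphi_2(b),\,d,\,j),\qquad
\beta_x(y)=(c,\,d+\delta_{ij}\varphi_1(a-c),\,j).$$
These are permutations of $X$ and $\sigma_x=\beta_x\alpha_x$. Hence
$F_\sigma=F_\beta F_\alpha$, and (\ref{flip}) gives
\begin{equation}\label{factor}
r=\tau^\sigma=(\tau^\beta)^\alpha .
\end{equation}

\begin{lemma}\label{block}
The permutations $\sigma_{\sigma_x(y)}$, $\sigma_{\sigma_x^{-1}(y)}$
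and $\sigma_y$ restrict to the same permutation of $X_i$. In
particular, $\gamma_y=\sigma_y^{-1}$.
\end{lemma}

\begin{proof}
All of them map $X_i$ onto itself. For $y\in X_i$, the restriction
$\sigma_y|_{X_i}$ depends only on $c$, while $\sigma_x^{\pm1}$ changes
only $d$. For $y\notin X_i$, the roles of $c$ and $d$ are exchanged.
This proves the first claim. As $x\in X_i$, we get
$\gamma_y(x)=\sigma^{-1}_{\sigma_x(y)}(x)=\sigma_y^{-1}(x)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3]{BCJO}}]\label{main}
The pair $(X,r)$ is a solution, with the following properties.
\begin{itemize}
\item[(i)] It is square-free exactly when $\varphi_1(0)=0$.
\item[(ii)] It is irretractable whenever $\varphi_1^{-1}(0)=\{0\}$ and
$\varphi_2$ is injective.
\item[(iii)] The sets $X_i$ are $\mathcal{G}(X,r)$-invariant, the
solutions $(X_i,r_i)$ have multipermutation level at most two, and
$(X,r)$ is a strong twisted union of them.
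\item[(iv)] The sets $X_i$ are the orbits of $\mathcal{G}(X,r)$
whenever $\varphi_1(A)$ generates $B$ and $\varphi_2$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
The map $r$ is involutive because it is conjugate to $\tau$, and it is
non-degenerate by Lemma~\ref{block}. By (\ref{factor}), the braid
relation will follow from two applications of Lemma~\ref{twist}.

First we twist $\tau$ by $\beta$. Condition (a) holds because
$\beta_x$ changes only $d$, on which $\beta_y$ does not depend.
Condition (b) is automatic for the flip. Condition (c) says that the
maps $\beta_x$ commute. They do, since each adds to the $B$-coordinate
a function of the other two coordinates. Thus $s=\tau^\beta$ satisfies
(\ref{braid}). By (\ref{flip}) and the evenness of $\varphi_1$,
$$s(x,y)=((c,d+t,j),(a,b-t,i)),\quad\mbox{where }
t=\delta_{ij}\varphi_1(a-c).$$

Next we twist $s$ by $\alpha$. Condition (a) holds because $\alpha_x$
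changes only $c$, on which $\alpha_y$ does not depend. For $z\in X$,
the map $\alpha_z$ translates the $A$-coordinate by a constant on each
$X_k$. So $\alpha_z\times\alpha_z$ does not change $t$, and (b)
follows. Finally, on $X_k$ the product $\alpha_x\alpha_y$ translates
the $A$-coordinate by
$$\varphi_2\bigl((1-\delta_{ik})b+(1-\delta_{jk})d\bigr).$$
This is unchanged when $b,d$ are replaced by $b-t,d+t$, because $t=0$
unless $i=j$. So (c) holds, and $r=s^\alpha$ satisfies (\ref{braid}).

$(i)$ We have $r(x,x)=(\sigma_x(x),\sigma_x^{-1}(x))$ and
$\sigma_x(x)=(a,b+\varphi_1(0),i)$.

$(ii)$ We recover $x$ from $\sigma_x$. The points whose $B$-coordinate
is changed by $\sigma_x$ form the non-empty set
$(A\setminus\{a\})\times B\times\{i\}$, which determines $a$ and $i$.
The action of $\sigma_x$ outside $X_i$ then determines $\varphi_2(b)$,
and hence $b$.

$(iii)$ No $\sigma_x$ changes an $I$-coordinate, so the $X_i$ are
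invariant. Since $\gamma_z=\sigma_z^{-1}$ for all $z$, both equalities
in (\ref{strong}) hold by Lemma~\ref{block}. The same lemma, for
$y\in X_i$, shows that in $(X_i,r_i)$ the maps $\sigma_x$ and
$\gamma_x$ fix every $\sim$-class. Thus $\ret(X_i,r_i)$ is trivial.

$(iv)$ Applied to $y=(c,d,j)$, the map $\sigma_{(0,b,i)}$ with
$i\neq j$ adds $\varphi_2(b)$ to $c$, and $\sigma_{(c+a,0,j)}^{\pm1}$
adds $\pm\varphi_1(a)$ to $d$. Here $a\in A$ and $b\in B$ are
arbitrary, so these moves connect any two points of the invariant set
$X_j$.
\end{proof}

\begin{remark}
The equality $\gamma_y=\sigma_y^{-1}$ is \cite[Lemma~3.1]{BCJO}, and
the short arguments for (i), (ii) and (iv) are in substance those of
\cite{BCJO}. The intermediate solution $\tau^\beta$ is one of the
$2$-reductive solutions studied in \cite{JPZ}. The twist has to be
made in two steps: under the hypotheses of (ii), the family $\sigma$
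itself fails condition (a) of Lemma~\ref{twist}.
\end{remark}

\section{The structure group of $(X(A,B,I),r)$}

Let $G=G(X,r)$ for the solution of Theorem~\ref{main}. Its defining
relations can be written as $yx=\sigma_y(x)\sigma_x^{-1}(y)$.
Computing $(yx)(yx')^{-1}$ with them, we get, for $x,x',y\in X$,
\begin{equation}\label{conj}
y\,(x\,x'^{-1})\,y^{-1}=\sigma_y(x)\,\sigma_y(x')^{-1}
\quad\mbox{if }\sigma_x^{-1}(y)=\sigma_{x'}^{-1}(y).
\end{equation}
The first components of (\ref{braid}) give
$\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\gamma_y(x)}$, so
$x\mapsto\sigma_x$ extends to an action of $G$ on $X$.

A group $H$ is poly-(infinite cyclic) if it has a series
$1=H_0\lhd H_1\lhd\dots\lhd H_n=H$ with all factors isomorphic to
$\Z$. Every nontrivial subgroup $K$ of such a group has a nonzero
homomorphism to $\Z$: take the least $l$ with $K\subseteq H_l$, and
map $K$ to $H_l/H_{l-1}$.

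\begin{theorem}\label{poly}
Suppose that $\varphi_1(0)=0$, and that there are finite nonzero
subgroups $A_0\subseteq A$ and $B_0\subseteq B$ such that
$\varphi_2(B_0)=A_0$ and $\varphi_1(A_0)$ generates $B_0$. Then $G$
has a nontrivial finitely generated subgroup with no nonzero
homomorphism to $\Z$. In particular, $G$ is not poly-(infinite
cyclic).
\end{theorem}

\begin{proof}
Fix two elements of $I$, say $1$ and $2$. Below, $a,a',c\in A_0$,
$b,b',d\in B_0$ and $\{i,j\}=\{1,2\}$. Let $K$ be generated by all the
elements
$$u_{b,i}(a,a')=(a,b,i)(a',b,i)^{-1},\qquad
v_{a,i}(b,b')=(a,b,i)(a,b',i)^{-1}.$$
In the action of $G$ on $X$, the element $v_{0,1}(d,0)$ sends
$(0,0,2)$ to $(\varphi_2(d),0,2)$. Hence $K\neq\{1\}$.

By (\ref{conj}), conjugation by $(0,d,j)$ adds $\varphi_2(d)$ to both
arguments of $u_{b,i}(a,a')$. In particular $(0,0,j)$ commutes with
this element, and so
$$g\,u_{b,i}(a,a')\,g^{-1}=u_{b,i}(a+\varphi_2(d),a'+\varphi_2(d))
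\quad\mbox{for } g=v_{0,j}(d,0)\in K.$$
Again by (\ref{conj}), conjugation by $(a+c,0,i)$ adds $\varphi_1(c)$
to both arguments of $v_{a,i}(b,b')$. Since $\varphi_1(0)=0$, we get
$$g\,v_{a,i}(b,b')\,g^{-1}=v_{a,i}(b+\varphi_1(c),b'+\varphi_1(c))
\quad\mbox{for } g=u_{0,i}(a+c,a)\in K.$$

Let $f\colon K\longrightarrow\Z$ be a homomorphism. Let
$h\colon C^2\longrightarrow\Z$ be one of the functions
$f\circ u_{b,i}$, with $C=A_0$, or $f\circ v_{a,i}$, with $C=B_0$.
From the form of the generators, $h(p,q)+h(q,0)=h(p,0)$. Since $f$ is
constant on conjugacy classes of $K$, the two formulas above give
$h(p+e,q+e)=h(p,q)$ for all $e$ in a generating set of $C$, and hence
for all $e\in C$. Therefore
$$h(p-q,0)=h(p,q)=h(p,0)-h(q,0).$$
So $p\mapsto h(p,0)$ is a homomorphism from the finite group $C$ to
$\Z$. It is zero, and then $h=0$. Thus $f$ vanishes on all generators
of $K$.
\end{proof}

\begin{corollary}\label{cor}
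Let $A$ and $B$ be finite. Then $G$ is not poly-(infinite cyclic) in
either of the following cases.
\begin{itemize}
\item[(i)] $\varphi_1(0)=0$, $\varphi_1(A)$ generates $B$ and
$\varphi_2$ is surjective.
\item[(ii)] $\varphi_1^{-1}(0)=\{0\}$ and $\varphi_2$ is injective.
\end{itemize}
\end{corollary}

\begin{proof}
For $(i)$, take $A_0=A$ and $B_0=B$ in Theorem~\ref{poly}. For $(ii)$,
choose $A_0$ minimal among the nonzero subgroups of $A$ that are
mapped into themselves by $\varphi_2\varphi_1$, and put
$B_0=\langle\varphi_1(A_0)\rangle$. Then $\varphi_2(B_0)$ is a nonzero
subgroup of $A_0$. It contains $\varphi_2\varphi_1(A_0)$, so it too is
mapped into itself by $\varphi_2\varphi_1$. By minimality
$\varphi_2(B_0)=A_0$, and Theorem~\ref{poly} applies.
\end{proof}

Part (i) of Corollary~\ref{cor} contains \cite[Theorem~4.4]{BCJO},
where in addition $I$ is finite and $\varphi_2$ is bijective. Our
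subgroup $K$ is modelled on the subgroup used there, which consists of
the elements of degree zero on every orbit and is shown to have
trivial center. For finite $I$, part (ii) also follows from
Theorem~\ref{main}(ii) and \cite[Theorem~2.1]{BCV}.

\end{document}
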